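\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}

\title[The Ornstein--Uhlenbeck maximal operator]{A short proof that the Ornstein--Uhlenbeck maximal operator is of weak type $(1,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let an Ornstein--Uhlenbeck semigroup in $\R^n$ be given by a positive definite covariance matrix and a stable drift matrix. Casarino, Ciatti and Sj\"ogren showed that its maximal operator is of weak type $(1,1)$ for the invariant measure, first for normal semigroups and later in general. We give a short proof, valid in the general case. It combines a Harnack inequality in the time variable with an energy estimate and Hopf's maximal ergodic theorem. No decomposition of the kernel and no covering argument is needed.
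\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix $n\ge1$ and two real $n\times n$ matrices $Q$ and $B$. We require $Q$ to be symmetric and positive definite, and the spectrum of $B$ to lie in the open left half-plane. For $0<t\le\infty$, let $\gamma_t$ be the centered Gaussian probability measure in $\R^n$ with covariance
\[
Q_t=\int_0^t e^{sB}\,Q\,e^{sB^*}\,ds .
\]
Kolmogorov's formula
\begin{equation}\label{kolmo}
\mathcal H_tf(x)=\int f(e^{tB}x-y)\,d\gamma_t(y),\qquad x\in\R^n,\quad t>0,
\end{equation}
defines the Ornstein--Uhlenbeck semigroup, and we set $\mathcal H_0f=f$. For $f$ in the Schwartz space $\mathcal S(\R^n)$ one has $\partial_t\mathcal H_tf=\mathcal L\mathcal H_tf$, where
\[
\mathcal L f=\frac12\tr\big(Q\nabla^2f\big)+\langle Bx,\nabla f\rangle .
\]
The measure $\gamma_\infty$ is invariant, so that
\begin{equation}\label{invariance}
\int \mathcal H_tf\,d\gamma_\infty=\int f\,d\gamma_\infty
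\qquad\text{and}\qquad
\int\mathcal L\varphi\,d\gamma_\infty=0
\end{equation}
for $f\in L^1(\gamma_\infty)$ and $\varphi\in\mathcal S(\R^n)$. These basic facts can be found in \cite{BL}.

Our subject is the maximal operator
\[
\mathcal H_*f(x)=\sup_{t>0}|\mathcal H_tf(x)| .
\]
For $Q=I$ and $B=-I$, its weak type $(1,1)$ with respect to $\gamma_\infty$ goes back to B.~Muckenhoupt \cite{Muckenhoupt} when $n=1$, and to P.~Sj\"ogren \cite{Sjogren} when $n>1$. Other proofs in this case were found by T.~Men\'arguez, S.~P\'erez and F.~Soria \cite{MPS} and by J.~Garc\'ia-Cuerva, G.~Mauceri, S.~Meda, P.~Sj\"ogren and J.~L.~Torrea \cite{GMMST}. G.~Mauceri and L.~Noselli \cite{MN} then treated $Q=I$ and $B=\lambda(R-I)$, where $\lambda>0$ and the skew-symmetric matrix $R$ generates a periodic group.

V.~Casarino, P.~Ciatti and P.~Sj\"ogren \cite{CCS1} obtained the weak type for every normal semigroup, that is, whenever the $\mathcal H_t$ are normal operators on $L^2(\gamma_\infty)$. They removed the hypothesis of normality in \cite{CCS2}, and went on to variational inequalities in \cite{CCS3}. The proofs in \cite{CCS1,CCS2} separate a local and a global part of the kernel. The global part is then handled by means of adapted polar coordinates, estimates for the measure of tubes, and the recursive construction of forbidden zones from \cite{Sjogren}.

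The purpose of this note is to give a short proof of their theorem. Normality plays no role in it, so we state the result in the generality of \cite{CCS2}; it contains \cite[Theorem~1.1]{CCS1}.

\begin{theorem}\label{main}
For all $Q$ and $B$ as above, there exists $C=C(n,Q,B)$ such that
\begin{equation}\label{weak}
\gamma_\infty\{x\in\R^n:\ \mathcal H_*f(x)>\alpha\}\le\frac C\alpha\,\|f\|_{L^1(\gamma_\infty)}
\end{equation}
for all $f\in L^1(\gamma_\infty)$ and $\alpha>0$.
\end{theorem}

The idea is to ask for how long $\mathcal H_tf(x)$ stays large, for $f\ge0$ and a fixed $x$. Set
\[
\rho(x)=\frac1{1+|x|^2}.
\]
A large value attained at time $t$ persists, up to a constant factor, during a time $\min(t,\rho(x))$. If $t<\rho(x)$, it is therefore detected by the ergodic averages of the semigroup. If $t\ge\rho(x)$, it persists during a time $\rho(x)$. But an energy estimate controls the integral in $x$ of the total time spent above a given level, and does so precisely with the weight $1/\rho(x)$.

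Each of the tools is classical. The persistence is a Harnack inequality of the kind introduced by Li and Yau \cite{LY}; see \cite{PP,Lee} for equations with drift. The comparison of a maximal function with ergodic averages was used by Stein \cite{Stein} and by Stein and Str\"omberg \cite{SS}, and recently, together with an obstacle problem, by Spector and Stockdale \cite{SpSt}. Energy estimates for bounded functions of a solution are a standard device for equations with $L^1$ data, as in Boccardo and Gallou\"et \cite{BG}. What seems to be new is the use of such an estimate, in the form of Proposition~\ref{prop-large}, in place of the geometric analysis of the global region. Apart from the facts recalled above, the only result that we quote without proof is the Gaussian Poincar\'e inequality.

\medskip

The Harnack inequality is proved in Section~\ref{s-harnack}. In Section~\ref{s-reduction} we use it to cover the level set in \eqref{weak} by two sets, corresponding to large and to small $t$. Their measures are estimated in Sections~\ref{s-large} and~\ref{s-small}, respectively.

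\medskip

Throughout, $C$ denotes a finite constant that depends only on $n$, $Q$ and $B$ and may change from line to line, and $a\lesssim b$ stands for $a\le Cb$. We abbreviate the norm of $L^1(\gamma_\infty)$ to $\|\cdot\|_1$, and $|E|$ is the Lebesgue measure of a set $E\subset\R$.

\section{A Harnack inequality in the time variable}\label{s-harnack}

Written out, \eqref{kolmo} reads
\begin{equation}\label{kernel}
\mathcal H_tf(x)=(2\pi)^{-n/2}(\det Q_t)^{-1/2}\int e^{-\Phi_t(x,u)/2}\,f(u)\,du,
\end{equation}
where
\[
\Phi_t(x,u)=\big\langle Q_t^{-1}(u-e^{tB}x),\,u-e^{tB}x\big\rangle .
\]
The matrix $Q_t^{-1}-Q_\infty^{-1}$ is positive definite. As a function of $u$, the kernel in \eqref{kernel} is thus bounded by a multiple of the density of $\gamma_\infty$, locally uniformly in $(t,x)\in(0,\infty)\times\R^n$. In particular, $\mathcal H_tf(x)$ is defined and continuous in $(t,x)$ for each $f\in L^1(\gamma_\infty)$, and $f\mapsto\mathcal H_tf(x)$ is a bounded functional on $L^1(\gamma_\infty)$.

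\begin{lemma}\label{harnack}
There is a constant $A=A(n,Q,B)>0$ such that for all $0\le f\in L^1(\gamma_\infty)$, $x\in\R^n$ and $t>0$,
\[
\mathcal H_tf(x)\le A\,\mathcal H_sf(x)\qquad\text{if}\quad t\le s\le t+\min(t,\rho(x)).
\]
\end{lemma}

\begin{proof}
Put $z=e^{tB^*}Q_t^{-1}(u-e^{tB}x)$. Since $\partial_tQ_t^{-1}=-Q_t^{-1}e^{tB}Qe^{tB^*}Q_t^{-1}$, we have
\[
\partial_t\Phi_t(x,u)=-|Q^{1/2}z|^2-2\langle z,Bx\rangle\le|Q^{-1/2}Bx|^2\le C|x|^2 ,
\]
as one sees by completing the square. Hence $\Phi_s(x,u)\le\Phi_t(x,u)+C$ for $t\le s\le t+\rho(x)$ and all $u$.

Further, the ratio $\det Q_{2t}/\det Q_t$ is bounded for $t>0$. Indeed, it is continuous and tends to $1$ as $t\to\infty$, and it tends to $2^n$ as $t\to0$ because $Q_t/t\to Q$. As $Q_t$ increases with $t$, we get $\det Q_s\le\det Q_{2t}\lesssim\det Q_t$ for $s\le 2t$. It remains to insert these two bounds in \eqref{kernel}.
\end{proof}

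\section{Reduction to two estimates}\label{s-reduction}

It is enough to prove \eqref{weak} for $f\ge0$, since $\mathcal H_*f\le\mathcal H_*|f|$. We can also take $f\in C_c^\infty(\R^n)$. Indeed, if $0\le f_k\in C_c^\infty(\R^n)$ and $f_k\to f$ in $L^1(\gamma_\infty)$, then $\mathcal H_*f\le\liminf_k\mathcal H_*f_k$ pointwise, and \eqref{weak} passes to the limit by Fatou's lemma. Multiplying $f$ by a constant, we make $\alpha$ equal to the constant $A$ of Lemma~\ref{harnack}. Then \eqref{weak} is trivial if $\|f\|_1>1/2$, because $\gamma_\infty$ is a probability measure. From now on we therefore assume that
\begin{equation}\label{standing}
0\le f\in C_c^\infty(\R^n)\qquad\text{and}\qquad\|f\|_1\le\frac12 ,
\end{equation}
and we must show that $\gamma_\infty\{\mathcal H_*f>A\}\lesssim\|f\|_1$.

Define the time spent above the level $1$ and the ergodic maximal function by
\[
T(x)=\big|\{s>0:\ \mathcal H_sf(x)>1\}\big|
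\qquad\text{and}\qquad
\mathcal Mf(x)=\sup_{r>0}\frac1r\int_0^r\mathcal H_sf(x)\,ds .
\]
Suppose that $\mathcal H_tf(x)>A$ for some $t>0$. If $t$ is large, in the sense that $t\ge\rho(x)$, Lemma~\ref{harnack} gives $\mathcal H_sf(x)>1$ for $t\le s\le t+\rho(x)$, so that $T(x)\ge\rho(x)$. If instead $t<\rho(x)$, it gives $\mathcal H_sf(x)>1$ for $t\le s\le2t$, and the choice $r=2t$ shows that $\mathcal Mf(x)>1/2$. Thus
\begin{equation}\label{cover}
\{\mathcal H_*f>A\}\subset\{T\ge\rho\}\cup\{\mathcal Mf>1/2\}.
\end{equation}

\section{The case of large $t$}\label{s-large}

The first set on the right of \eqref{cover} is controlled by the following estimate.

\begin{proposition}\label{prop-large}
If $f$ satisfies \eqref{standing}, then
\[
\gamma_\infty\{T\ge\rho\}\le\int(1+|x|^2)\,T(x)\,d\gamma_\infty(x)\lesssim\|f\|_1 .
\]
\end{proposition}

The weight comes from a well-known variant of the Poincar\'e inequality.

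\begin{lemma}\label{poincare}
Let $h\in C^1(\R^n)$ be real-valued, with $h$ and $\nabla h$ bounded and $\int h\,d\gamma_\infty=0$. Then
\[
\int(1+|x|^2)\,h^2\,d\gamma_\infty\lesssim\int|Q^{1/2}\nabla h|^2\,d\gamma_\infty .
\]
\end{lemma}

\begin{proof}
All norms on $\R^n$ being equivalent, we may drop $Q^{1/2}$ and, after a linear change of variables, replace $\gamma_\infty$ by the standard Gaussian measure $\gamma$. Since $h$ has mean zero, the Gaussian Poincar\'e inequality \cite[Section~4.1]{BGL} says that $\int h^2\,d\gamma\le\int|\nabla h|^2\,d\gamma$. Moreover, an integration by parts gives
\begin{align*}
\int|x|^2h^2\,d\gamma
&=\int\big(n\,h^2+2h\,\langle x,\nabla h\rangle\big)\,d\gamma\\
&\le\int\Big(n\,h^2+\frac12\,|x|^2h^2+2\,|\nabla h|^2\Big)\,d\gamma .
\end{align*}
Together, these two inequalities yield $\int(1+|x|^2)\,h^2\,d\gamma\le(2n+5)\int|\nabla h|^2\,d\gamma$.
\end{proof}

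\begin{proof}[Proof of Proposition~\ref{prop-large}]
The first inequality is Chebyshev's. For the second, set $g_t=\exp(-\mathcal H_tf)$. The equation $\partial_t\mathcal H_tf=\mathcal L\mathcal H_tf$ and the chain rule imply
\[
2\,|Q^{1/2}\nabla g_t|^2=\mathcal L(g_t^2)-\partial_t(g_t^2).
\]
By \eqref{kolmo}, $\mathcal H_tf$ is a Schwartz function whose derivatives in $x$ are bounded uniformly in $t$. So each term here is $O(1+|x|)$, uniformly in $t$, and $g_t^2-1\in\mathcal S(\R^n)$. We integrate with respect to $d\gamma_\infty\,dt$ over $a<t<b$, where $0<a<b<\infty$. The term $\mathcal L(g_t^2)=\mathcal L(g_t^2-1)$ disappears because of \eqref{invariance}. Since $g_a^2\le1$ and $g_b^2\ge1-2\mathcal H_bf$, we are left with
\[
2\int_a^b\!\!\int|Q^{1/2}\nabla g_t|^2\,d\gamma_\infty\,dt
=\int(g_a^2-g_b^2)\,d\gamma_\infty
\le2\int\mathcal H_bf\,d\gamma_\infty=2\,\|f\|_1 .
\]
Letting $a\to0$ and $b\to\infty$, we obtain the energy estimate
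\begin{equation}\label{energy}
\int_0^\infty\!\!\int|Q^{1/2}\nabla g_t|^2\,d\gamma_\infty\,dt\le\|f\|_1 .
\end{equation}

Next, the mean $m_t=\int g_t\,d\gamma_\infty$ satisfies
\[
m_t\ge\int(1-\mathcal H_tf)\,d\gamma_\infty=1-\|f\|_1\ge\frac12 .
\]
Wherever $\mathcal H_tf>1$, we thus have $m_t-g_t>1/2-1/e>1/8$. Lemma~\ref{poincare}, applied to $h=m_t-g_t$, now shows that
\begin{align*}
\int_{\{\mathcal H_tf>1\}}(1+|x|^2)\,d\gamma_\infty
&\le64\int(1+|x|^2)\,(m_t-g_t)^2\,d\gamma_\infty\\
&\lesssim\int|Q^{1/2}\nabla g_t|^2\,d\gamma_\infty
\end{align*}
for each $t>0$. Integrate this over $0<t<\infty$. By Tonelli's theorem, the left-hand side becomes $\int(1+|x|^2)\,T(x)\,d\gamma_\infty(x)$, and \eqref{energy} ends the proof.
\end{proof}

\section{The case of small $t$}\label{s-small}

For the second set in \eqref{cover}, we need only the maximal ergodic theorem of Hopf, Dunford and Schwartz \cite[Section~VIII.7]{DS}. For completeness, we include Garsia's argument \cite{Garsia} in the case at hand.

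\begin{proposition}\label{prop-small}
If $f$ satisfies \eqref{standing}, then $\gamma_\infty\{\mathcal Mf>1/2\}\le2\,\|f\|_1$.
\end{proposition}

\begin{proof}
Let $h=f-1/2$. Given an integer $N\ge1$, write $P=\mathcal H_{1/N}$ and
\[
S_k=\sum_{0\le j<k}P^jh,\qquad S^*=\max_{0\le k\le N^2}S_k,\qquad F_N=\{S^*>0\}.
\]
The function $S^*$ is bounded, and nonnegative since $S_0=0$. For $1\le k\le N^2$ we have $S_k=h+PS_{k-1}\le h+PS^*$, so that $S^*\le h+PS^*$ in $F_N$. Hence
\[
\int S^*\,d\gamma_\infty=\int_{F_N}S^*\,d\gamma_\infty\le\int_{F_N}h\,d\gamma_\infty+\int PS^*\,d\gamma_\infty .
\]
By \eqref{invariance}, the first and the last integral are equal. Thus $\int_{F_N}h\,d\gamma_\infty\ge0$, which implies $\gamma_\infty(F_N)\le2\|f\|_1$.

If $\mathcal Mf(x)>1/2$, then $\int_0^r\mathcal H_sh(x)\,ds>0$ for some $r>0$. The integrand is continuous in $[0,r]$, so this integral is the limit of the Riemann sums $N^{-1}S_{\lfloor Nr\rfloor}(x)$ as $N\to\infty$. Consequently, $x\in F_N$ for all large $N$, and the proposition follows from Fatou's lemma.
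\end{proof}

In view of \eqref{cover}, Propositions~\ref{prop-large} and~\ref{prop-small} give $\gamma_\infty\{\mathcal H_*f>A\}\lesssim\|f\|_1$, and Theorem~\ref{main} is proved.

\end{document}
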